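\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{Prophet Secretary Against the Online Optimal\\ in Deterministic Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In the prophet secretary problem, $n$ independent values with known distributions are revealed in uniformly random order, and a gambler may keep one of them at the moment it appears. D\"utting, Gergatsouli, Rezvan, Teng and Tsigonias-Dimitriadis approximated the best online reward within $1-\e$ in time $n^{(1/\e)^{\poly(1/\e)}}$. We give a deterministic algorithm that runs in time $O(N\log N)+2^{\tilde O(1/\e)}$, where $N$ is the total support size. We then show that a power of $1/\e$ in the exponent is inherent, in two senses. First, a $(1-\e)$-optimal strategy needs $\Omega(\e^{-1/5})$ bits of memory on some instances, while $\tilde O(1/\e)$ bits always suffice. Second, the recursion for the online optimal can evaluate constant-depth threshold circuits. Hence a deterministic FPTAS would derandomize $\mathsf{TC}^0$ in polynomial time, and a deterministic scheme with dependence $2^{(1/\e)^{o(1)}}$ would do so in subexponential time.

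\section{Introduction}

A prophet inequality compares a gambler, who inspects independent random values one at a time and must keep or lose each on the spot, with a prophet who collects their maximum. When the order is fixed, the gambler can secure half of the prophet's reward \cite{KS77,SC84}, and her best strategy is found by a short backward induction.

The prophet secretary problem \cite{EHLM17} lets the values arrive in uniformly random order. This helps the gambler, but it makes her best strategy harder to find. The correct threshold now depends on the set of variables still to come, so backward induction has $2^n$ states. Computing an exactly optimal strategy is $\#\mathsf P$-hard \cite{TY26}.

D\"utting et al.~\cite{DGRTT23} took the reward of this strategy, the \emph{online optimal}, as their benchmark, and gave a polynomial time approximation scheme (PTAS). The exponent of $n$ in their running time is $(1/\e)^{\poly(1/\e)}$ in general, and $\poly(1/\e)$ for two-point distributions \cite[Theorem 4.1]{DGRTT23}. In this work we ask how fast a deterministic scheme can be, and how much a near-optimal strategy has to remember.

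\subsection{Our Contribution \& Techniques}

Throughout, $\tilde O$ hides powers of $\log(1/\e)$.

\smallskip\noindent\textbf{First result: EPTAS.}
We remove $\e$ from the exponent of $n$, and we make the remaining dependence on $\e$ additive and singly exponential.

\begin{theorem}[EPTAS, informal]
A deterministic algorithm approximates the online optimal within $1-\e$ in time $O(N\log N)+2^{\tilde O(1/\e)}$. The same time per arrival suffices to run a deterministic $(1-\e)$-optimal strategy.
\end{theorem}

We give each variable a weight that bounds its marginal contribution. When a fraction $t$ of the time remains, we track the $\tilde O(1/(\e t))$ heaviest variables and average over the others. Only $\tilde O(1/\e)$ of the tracked variables are likely to be left, so the dynamic program has few relevant states.

The main step is to bound the cost of averaging. If every untracked variable has marginal contribution at most $\kappa$, the true threshold fluctuates by about $\sqrt\kappa$. We show that the cost is only $\kappa$, up to logarithmic factors. A fluctuation matters only while the threshold is near a support point. The variance of the threshold is at most $\kappa$ times the speed at which it falls, so large fluctuations occur only when it passes that point quickly.

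\smallskip\noindent\textbf{Second result: memory.}
One would like to go on to a fully polynomial scheme (FPTAS). This cannot be done by compressing the history into a small state and tabulating a decision for each state.

\begin{theorem}[Memory, informal]
Every instance has a $(1-\e)$-optimal strategy with $\tilde O(1/\e)$ bits of memory. On some instances every such strategy needs $\Omega(\e^{-1/5})$ bits.
\end{theorem}

\smallskip\noindent\textbf{Third result: a barrier for all deterministic schemes.}
We construct instances whose recursion runs a prescribed program on one real register. The input of the program is the random set of remaining variables. These programs can evaluate any constant-depth threshold circuit.

\begin{theorem}[Barrier, informal]
A deterministic FPTAS would estimate the acceptance probability of constant-depth threshold circuits of size $s$ in time $\poly(s)$. A deterministic scheme running in time $2^{(1/\e)^{o(1)}}\poly(N)$ would do so in time $2^{s^{o(1)}}$.
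\end{theorem}

We know of no such algorithm for threshold circuits, and of no polynomial-time one even for CNF formulas. See \cite{Tell18} for background and for the connection to circuit lower bounds.

Our results determine the memory, and conditionally the logarithm of the deterministic running time, as $\e^{-\Theta(1)}$. We do not determine the exponent. The barrier is a reduction and not an unconditional impossibility, and it does not restrict randomized algorithms. The memory bound is unconditional and does cover randomized strategies.

\subsection{Related Work}

\noindent\textbf{Prophet secretary against the prophet.}
The guarantee $1-1/e$ of \cite{EHLM17} was raised to $0.669$ in \cite{CSZ21} and to $0.688$ in \cite{CHLT24}. A recent preprint of Singhal \cite{Sin26} identifies the sharp constant as $0.7226\ldots$.

\smallskip\noindent\textbf{The online optimal.}
This benchmark has been studied for matching \cite{PPSW21,TY26}. AmaniHamedani et al.~\cite{AAIKS26} extend the scheme of \cite{DGRTT23} to a Bayesian stopping problem, with an exponent of $n$ that still grows with $1/\e$. When the gambler chooses the order, EPTASs are due to Liu et al.~\cite{LPPSS21} and to Segev and Singla \cite{SS21}. The $\#\mathsf P$-hardness proof of Teng and Yang \cite{TY26} recovers a count over remaining sets from exponentially small differences of optimal values. We also read off our answer from such a difference, but ours is only polynomially small.

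\smallskip\noindent\textbf{Large and small variables.}
Keeping a few large variables and aggregating the rest is central to \cite{LPPSS21} and \cite{DGRTT23}. Models that combine individual variables with a Poisson stream appear in \cite{Sin26} and \cite{Rates26}, and our dynamic program discretizes the same kind of differential equation. The latter paper shows that Poissonizing light variables does not increase the online value. The former bounds by $O(m^{-1/2})$ the effect of replacing a bounded stream by $m$ identically distributed variables, averaging over all arrival schedules as we do. We need a bound that is nearly linear in $\kappa$, for arbitrary distributions and for a tracked set that grows over time.

\smallskip\noindent\textbf{Memory and register programs.}
Streaming prophet inequalities were studied in \cite{CDFSZ21} for an unknown common distribution. Our memory upper bound stores sets by power sums, a standard device in set reconciliation (see \cite{MTZ03}). Our lower bound is a version of the indexing argument from communication complexity. Computing a value, using it and then erasing it is familiar from the register programs of Ben-Or and Cleve \cite{BC92}. Kawamura \cite{Kaw10} stores intermediate results at separated scales of one real number.

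\paragraph{Organization.}
Section~\ref{sec:prelims} sets up the recursion and its basic properties. Section~\ref{sec:eptas} gives the EPTAS and the low-memory strategy, and Section~\ref{sec:lower} gives the lower bounds. Deferred proofs are in Appendices~\ref{apn:prelims}, \ref{apn:eptas} and \ref{apn:lower}.

\section{Preliminaries}\label{sec:prelims}

The variables $X_1,\dots,X_n$ are independent, nonnegative and not all zero. Each is given by a finite list of rational values and probabilities, and $N$ is the total length of the lists. At each arrival the gambler sees the index and the value. We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. For $z\ge0$ put
\[
g_i(z)=\E(X_i-z)^+,\quad f_i(z)=z+g_i(z),\quad G_S(z)=\sum_{i\in S}g_i(z),\quad \lambda_S(z)=\sum_{i\in S}\Pr[X_i\ge z],
\]
and omit the subscript when $S=[n]$. The optimal reward from a set $S$ of remaining variables satisfies
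\begin{equation}\label{eq:DP}
V(\emptyset)=0,\qquad V(S)=\frac1{|S|}\sum_{i\in S}f_i(V(S-i)),
\end{equation}
and $\opt=V([n])$. Since $V(S)\le\E\max_{i\in S}X_i$, we have
\begin{equation}\label{eq:exante}
(V(S)-z)^+\le G_S(z)\qquad(z\ge0).
\end{equation}

\begin{definition}[EPTAS, FPTAS]
An EPTAS computes a $(1-\e)$-approximation in time $F(\e)$ times a fixed polynomial in the input length. It is an FPTAS if $F$ is polynomial in $1/\e$.
\end{definition}

\noindent\textbf{Normalization.}
In Section~\ref{sec:eptas} we scale the values so that the solution of $G(z)=z$ is $1/2$. Accepting the first value that is at least $1/2$ earns at least $\frac12\Pr[\text{stop}]+G(\frac12)\Pr[\text{no stop}]=\frac12$, as in the classical threshold argument \cite{SC84}. With \eqref{eq:exante}, and with $x\le2(x-\frac12)$ for $x\ge1$, this gives
\begin{equation}\label{eq:norm}
\tfrac12\le\opt\le1,\qquad \lambda(1)\le\sum_i\E\big[X_i\one\{X_i\ge1\}\big]\le1 .
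\end{equation}

\noindent\textbf{The clock.}
Give the variables independent uniform times $\tau_i\in[0,1]$, and let a clock run \emph{down} from $1$ to $0$. The set remaining at time $t$ is $S_t=\{i:\tau_i<t\}$. It contains each index independently with probability $t$. The sorted times are independent of the order, so the gambler can simulate the clock, and it does not change $\opt$.

\subsection{From values to strategies}

Suppose that value $x$ arrives and leaves the set $S$. The \emph{regret} of accepting is $(V(S)-x)^+$, and that of rejecting is $(x-V(S))^+$. By induction in \eqref{eq:DP}, the reward of any strategy is $\opt$ minus its expected total regret.

\begin{lemma}[{\cite[Lemma 2.1]{DGRTT23}}]\label{lem:oracle}
A strategy whose threshold always lies in $[(1-\e)V(S),V(S)]$ earns at least $(1-\e)\opt$.
\end{lemma}

Indeed, such a strategy has regret only when it accepts, and that regret is at most $\e\,\opt$.

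\begin{definition}[Memory]
A strategy uses $b$ bits of memory if between arrivals it is in one of $2^b$ states. Its decision and its next state may be arbitrary functions of the instance, the state, the step number, the arriving index and value, and a random string drawn in advance.
\end{definition}

\subsection{Structural lemmas}

For $i\notin S$ let $\Delta_i(S)=V(S+i)-V(S)$. The following facts are proved in Appendix~\ref{apn:prelims}.

\begin{lemma}\label{lem:struct}
For every set $S$:
\begin{enumerate}
\item[(a)] $\sum_{i\in S}g_i(V(S-i))=\sum_{i\in S}\Delta_i(S-i)\le V(S)$;
\item[(b)] $(x-V(S))^+\le x\Pr[X_l<x\text{ for all }l\in S]$ for every $x>0$;
\item[(c)] $0\le\Delta_i(S)\le\E\big[X_i/\max\{1,\lambda_S(X_i)\}\big]$ for every $i\notin S$.
\end{enumerate}
\end{lemma}

\section{EPTAS}\label{sec:eptas}

\begin{theorem}[EPTAS]\label{thm:main}
For $0<\e<1/2$, a deterministic algorithm returns a number in $[(1-\e)\opt,\opt]$ using
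\[
O(N\log N)+2^{O(\e^{-1}\log^{12}(1/\e))}
\]
arithmetic operations and comparisons. Its bit complexity is $2^{O(\e^{-1}\log^{12}(1/\e))}$ times a fixed polynomial in the input length.
\end{theorem}

Lemma~\ref{lem:oracle} turns this into a strategy.

\begin{corollary}
A deterministic strategy earns $(1-\e)\opt$ with the above running time per arrival.
\end{corollary}

Let $\eta=2^{-m}$, with an integer $m\ge4$, be within a factor two of a small constant times $\e$. By \eqref{eq:norm} it suffices to estimate $\opt$ within $O(\eta)$ and then subtract the error bound. We use the parameters
\[
t_0=\Big(\frac{\eta^2}{32}\Big)^{130m},\quad M=\frac2{\eta t_0},\quad L=100\log_2M,\quad J=2\log_2M,\quad \kappa=\frac\eta{L^3},\quad K=\frac{12L^5}\eta .
\]
The number $M$ is a power of two, $L=O(\log^2(1/\e))$, and $L^5\le M$. In particular $\kappa\ge M^{-2}$.

\subsection{Preprocessing}

An \emph{atom} is a pair $(i,x)$ with $x>0$ in the support of $X_i$, and its \emph{mass} is $\Pr[X_i=x]$. Sort the atoms by decreasing value, breaking ties arbitrarily. The \emph{rank} of an atom is the total mass up to and including it. An atom of value $x$ has rank at most $\lambda(x)$. By \eqref{eq:norm}, atoms of rank greater than $1$ have value less than $1$.

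\smallskip\noindent\textbf{Dealing with low values.}
Keep the shortest prefix of mass at least $M/2$, or all atoms if there is no such prefix. Replace the other values by zero.

\begin{lemma}\label{lem:trunc}
This truncation decreases $\opt$ by at most $3\eta$.
\end{lemma}

The proof, in Appendix~\ref{apn:eptas}, shows that a near-optimal strategy usually stops before time $t_0$. For the rest of this section all notation refers to the truncated instance. Its total mass and $G(0)$ are at most $M$, and the upper bounds in \eqref{eq:norm} still hold.

\smallskip\noindent\textbf{Weights and tracked variables.}
Define $w_i=\E[X_i/\max\{1,\lambda(X_i)\}]$. Treating the values at least $1$ separately and comparing $\lambda$ with the rank,
\[
\sum_iw_i\le1+\int_0^M\frac{dr}{\max\{1,r\}}\le L .
\]
For $j=1,\dots,J$, \emph{phase} $j$ is the time interval $I_j=[2^{-j},2^{1-j}]$. During this phase we track the set
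\[
B_j=\{i: w_i>2^{-j}\kappa/L\},\qquad\text{and we write}\qquad A_t=S_t\cap B_j .
\]
These sets are nested and $|B_j|\le2^jL^5/\eta$. Thus $\E|A_t|\le K/6$, and the Chernoff bound gives
\begin{equation}\label{eq:overflow}
\Pr[\,|A_t|>K\,]\le2^{-K}.
\end{equation}

For $t\in I_j$, call $S_t$ \emph{typical} if $\Delta_l(S_t-i-l)\le\kappa$ for all $l\notin B_j$ and all $i\in[n]$, including $i=l$.

\begin{lemma}\label{lem:typical}
The set $S_t$ is typical with probability at least $1-\kappa^2$.
\end{lemma}

\begin{proof}
For each integer $a\ge0$ let $y_a$ be the largest $y>0$ with $t\lambda(y)\ge2^aL$, if one exists. The quantity $\lambda_{S_t}(y_a)$ is a sum of independent $[0,1]$-valued terms with mean $t\lambda(y_a)$. By the Chernoff bound, $\lambda_{S_t}(y_a)\ge2^{a-1}L$ for all these $a$, except with probability $\sum_ae^{-2^aL/8}\le\kappa^2$.

Assume this event and let $S'=S_t-i-l$. If $2^aL\le t\lambda(x)<2^{a+1}L$, then $x\le y_a$, so
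\[
\lambda_{S'}(x)\ge t\lambda(x)/4-2\ge t\lambda(x)/L.
\]
Hence $\max\{1,\lambda_{S'}(x)\}\ge\frac tL\max\{1,\lambda(x)\}$ for every $x>0$, the case $t\lambda(x)<L$ being trivial. Lemma~\ref{lem:struct}(c) now gives $\Delta_l(S')\le Lw_l/t\le\kappa$.
\end{proof}

\subsection{Averaging over the untracked variables}

For $t\in I_j$ and $A\subseteq B_j$ define
\[
\Vb_j(t,A)=\E\,V\big(A\cup(S_t\setminus B_j)\big).
\]
We drop the index $j$ when the phase is clear. This function takes values in $[0,1]$, is a polynomial in $t$, and satisfies $\Vb_1(1,B_1)=\opt$. The cost of using it in place of $V$ is measured by
\[
\rho_i(t,A)=\E[g_i(V(S_t-i))\mid A_t=A]-g_i(\Vb(t,A-i)).
\]
This is nonnegative, because $g_i$ is convex and nonincreasing and $V$ is monotone.

\begin{lemma}[Averaging]\label{lem:avg}
$\displaystyle\cR:=\sum_i\int_{2^{-J}}^1\E\,\rho_i(t,A_t)\,dt=O(\eta)$.
\end{lemma}

\begin{proof}
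Fix a phase $j$ and an atom $(i,x)$. Write
\[
Y_t=V(S_t-i),\qquad\mu_t=\E[Y_t\mid A_t],\qquad\theta_t=\Vb(t,A_t-i).
\]
In this phase the atom contributes to $\cR$ its mass times
\[
D=\int_{I_j}\E\big[(x-Y_t)^+-(x-\theta_t)^+\big]\,dt .
\]

\noindent\emph{Atoms of rank greater than $2^jL$.}
Here $x<1$ and $t\lambda(x)\ge L$. Lemma~\ref{lem:struct}(b) gives $\E(x-Y_t)^+\le e^{-t(\lambda(x)-1)}\le e^{1-L}$. Over all phases, these atoms contribute at most $Me^{1-L}\le\eta$.

\smallskip\noindent\emph{Atoms of rank at most $2^jL$.}
If $i\in B_j$ then $\theta_t=\mu_t$. Otherwise
\[
\theta_t-\mu_t=\E[\one\{i\in S_t\}\Delta_i(S_t-i)\mid A_t]\ge0,
\]
and this has mean at most $2\kappa$ by Lemma~\ref{lem:typical}. So replacing $\theta_t$ by $\mu_t$ changes $D$ by at most $2\kappa2^{-j}$.

Let
\begin{equation}\label{eq:psi}
\psi(x,y,\mu)=(x-y)^+-(x-\mu)^++\one\{x\ge\mu\}(y-\mu).
\end{equation}
This equals $(y-x)^+$ if $x\ge\mu$, and $(x-y)^+$ if $x<\mu$. Therefore
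\[
\psi(x,y,\mu)\le\big(|y-\mu|-|x-\mu|\big)^+\le\kappa+\frac{(y-\mu)^2}{|x-\mu|+\kappa}.
\]
For the last step, consider separately whether or not $|y-\mu|\le|x-\mu|+\kappa$. With $y=Y_t$ and $\mu=\mu_t$, the last term of \eqref{eq:psi} has mean zero given $A_t$. Hence
\begin{equation}\label{eq:D}
D\le3\kappa2^{-j}+\E\int_{I_j}\frac{\Var(Y_t\mid A_t)}{|x-\mu_t|+\kappa}\,dt .
\end{equation}

Given $A_t$, the variable $Y_t$ is a function of the independent bits $\one\{l\in S_t\}$ for $l\notin B_j+i$. Abbreviate $\delta_l=\Delta_l(S_t-i-l)$, which does not depend on bit $l$. The derivative of $\mu_t$ in $t$, with $A_t$ held fixed, is
\[
\dot\mu_t=\sum_{l\notin B_j+i}\E[\delta_l\mid A_t].
\]
By Lemma~\ref{lem:struct}(a), $\sum_{l\in S_t-i}\delta_l^2\le1$ always. The Efron--Stein inequality \cite{ES81} bounds the variance by the sum of the expected one-coordinate variances, so
\begin{align*}
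\Var(Y_t\mid A_t)&\le t\sum_{l\notin B_j+i}\E[\delta_l^2\mid A_t]
=\E\Big[\sum_{l\in S_t\setminus(B_j+i)}\delta_l^2\ \Big|\ A_t\Big]\\
&\le\kappa t\dot\mu_t+\Pr[S_t\text{ is not typical}\mid A_t].
\end{align*}
The last probability contributes at most $2^{-j}\kappa^2/\kappa$ to \eqref{eq:D}.

Now fix the arrival times of the tracked variables. The path $t\mapsto\mu_t$ is nondecreasing on $I_j$, stays in $[0,1]$, and has derivative $\dot\mu_t$ between its finitely many jumps. Changing variables gives
\[
\int_{I_j}\frac{\kappa t\dot\mu_t}{|x-\mu_t|+\kappa}\,dt\le2^{1-j}\kappa\int_0^1\frac{dy}{|x-y|+\kappa}\le2^{2-j}\kappa\ln(1+1/\kappa).
\]
Thus $D=O(2^{-j}\kappa L)$. These atoms have total mass at most $2^jL$, and there are $J\le L$ phases. They contribute $O(\kappa L^3)=O(\eta)$ in all.
\end{proof}

\subsection{The dynamic program}

For a nonnegative function $y$ on the subsets of $B_j$, put
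\[
\cH_t[y](A)=\sum_{i\notin B_j}g_i(y(A))+\frac1t\sum_{i\in A}\big(f_i(y(A-i))-y(A)\big).
\]
Taking the expectation of the identity in Lemma~\ref{lem:struct}(a), given $A_t=A$, yields
\begin{align*}
&t\,\partial_t\Vb(t,A)+\sum_{i\in A}\big(\Vb(t,A)-\Vb(t,A-i)\big)\\
&\qquad=\sum_{i\in A}\E[g_i(V(S_t-i))\mid A_t=A]+t\sum_{i\notin B_j}\E[g_i(V(S_t-i))\mid A_t=A].
\end{align*}
The inequality in the same lemma shows that $0\le\partial_t\Vb\le1/t$. Rearranging,
\begin{equation}\label{eq:ode}
\partial_t\Vb(t,A)=\cH_t[\Vb(t,\cdot)](A)+\rho(t,A),\qquad\text{where }\rho=\sum_{i\notin B_j}\rho_i+\frac1t\sum_{i\in A}\rho_i .
\end{equation}
For $i\in B_j$, the term $\rho_i(t,A_t)$ is independent of the event $i\in A_t$, which has probability $t$. Therefore $\int_{2^{-J}}^1\E\rho(t,A_t)\,dt=\cR$.

The algorithm drops $\rho$ from \eqref{eq:ode} and ignores large sets. Let $Q=M^4$, which bounds $M$, $|B_j|$ and $1/t$, and let $h=Q^{-5}$. We compute tables $U_j(t,A)$ at the multiples $t$ of $h$, in increasing order of $t$. Entries with $|A|>K$ are defined to be $0$ and are not stored. The other entries are computed as follows.
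\begin{itemize}
\item \textbf{Start:} $U_J(2^{-J},A)=0$.
\item \textbf{Within phase $j$:} $U_j(t+h,A)=\min\{1,\ U_j(t,A)+h\,\cH_t[U_j(t,\cdot)](A)\}$.
\item \textbf{At the boundary $t=2^{-j}$, for $j<J$:} $U_j(t,A)=\E\,U_{j+1}\big(t,A\cup(S_t\cap(B_{j+1}\setminus B_j))\big)$.
\end{itemize}
The estimate of $\opt$ is $U_1(1,B_1)$. Since $h|A|/t\le1$, all entries lie in $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Bounding the error.}
Let $d(t,A)=|\Vb(t,A)-U(t,A)|\le1$ and $\bar d(t)=\E\,d(t,A_t)$. By \eqref{eq:exante}, $\bar d(2^{-J})\le2^{-J}G(0)\le1/M$. The boundary formula holds for every $A$, for both $U$ and $\Vb$, so boundaries do not increase $\bar d$.

Consider one step within a phase. The function $G_{[n]\setminus B_j}$ is $M$-Lipschitz, each $f_i$ is $1$-Lipschitz, and $|\partial_t\Vb|\le Q$. So $t\mapsto\cH_t[\Vb(t,\cdot)](A)$ is $O(Q^3)$-Lipschitz, and \eqref{eq:ode} gives
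\[
\Vb(t+h,A)=\Vb(t,A)+h\,\cH_t[\Vb(t,\cdot)](A)+\int_t^{t+h}\rho(t',A)\,dt'+O(Q^3h^2).
\]
The map $y\mapsto(1-h|A|/t)y+hG_{[n]\setminus B_j}(y)$ has slopes in $[0,1-h|A|/t]$, because $h(M+|A|/t)\le1$. Hence
\begin{align*}
d(t+h,A)\le{}&\Big(1-\frac{h|A|}t\Big)d(t,A)+\frac ht\sum_{i\in A}d(t,A-i)\\
&+\int_t^{t+h}\rho(t',A)\,dt'+O(Q^3h^2)+\one\{|A|>K\}.
\end{align*}

We average this over $A=A_{t+h}$. The set $A_t$ arises from $A_{t+h}$ by deleting each element independently with probability $h/(t+h)$. So the first two terms equal $\E[d(t,A_t)\mid A_{t+h}=A]$ up to $O((h|A|/t)^2)=O(Q^4h^2)$. Also $0\le\rho\le Q^2$, and $A_{t'}\ne A_{t+h}$ has probability at most $Q^2h$. With \eqref{eq:overflow} we obtain
\[
\bar d(t+h)\le\bar d(t)+\int_t^{t+h}\E\rho(t',A_{t'})\,dt'+O(Q^4h^2)+2^{-K}.
\]
Summing over at most $1/h$ steps and applying Lemma~\ref{lem:avg},
\[
|\opt-U_1(1,B_1)|=\bar d(1)\le1/M+\cR+O(Q^4h)+2^{-K}/h=O(\eta).
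\]
The truncation adds at most $3\eta$, by Lemma~\ref{lem:trunc}.

\smallskip\noindent\emph{Size of the DP.}
Sorting and prefix sums give the scaling, the ranks and the weights in $O(N\log N)$ operations. Afterwards $G$ or any $g_i$ can be evaluated in $O(\log N)$ operations, and $G_{[n]\setminus B_j}=G-\sum_{i\in B_j}g_i$. There are at most $Q^5+J$ tables, each with at most $(Q+1)^K$ stored entries. A boundary entry is a sum over the stored entries of the previous table.

The total cost of the tables is therefore $Z\log N$, where $Z=2^{O(K\log Q)}=2^{O(L^6/\eta)}$. The stated bound follows from $Z\log N\le Z^2+\log^2N$. Each step multiplies a common denominator of the table by an integer whose length is polynomial in $Q$ and the input length. This gives the bit complexity.
\end{proof}

\subsection{A strategy with little memory}

\begin{theorem}\label{thm:memup}
Every instance has a deterministic strategy that earns $(1-\e)\opt$ and uses $O(\e^{-1}\log^{14}(1/\e))$ bits of memory.
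\end{theorem}

\begin{proof}
The random string supplies the clock. At an arrival at time $t$, the strategy accepts if the truncated value is at least $\Vb(t,A_t)$. It gives up at the start of a phase if more than $K$ tracked variables remain, and it gives up at time $2^{-J}$. Giving up costs at most $J2^{-K}+1/M$.

Given $\tau_i=t$, the remaining set is distributed as $S_t-i$. In the notation of Lemma~\ref{lem:avg}, the regret of the threshold decision is $\psi(X_i,Y_t,\theta_t)$. Since $\mu_t\le\theta_t$, equation \eqref{eq:psi} bounds its mean by $\E\rho_i(t,A_t)$. The total regret is therefore $\cR+O(\eta)=O(\eta)$.

Fix a prime $q\in(Q,2Q]$ and label the elements of $B_J$ by $1,\dots,|B_J|$. For each $j$, store the number of remaining elements of $B_j$ and the first $K$ power sums of their labels modulo $q$. These can be updated at each arrival. Since $K<q$, Newton's identities recover the set whenever it has at most $K$ elements. This takes $O(JK\log Q)=O(L^7/\eta)$ bits. Finally, fix a value of the random string that does at least as well as the average.
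\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use one family of instances. For $n\ge4$ let
\[
v_k=\frac k{n+k},\qquad a_k=\Big(\frac{n+k}{n+k+1}\Big)^2,\qquad\alpha_k=\prod_{l<k}a_l=\Big(\frac n{n+k}\Big)^2,\qquad\beta=\frac1{16n^2},\qquad\sigma=\frac1{400n^3}.
\]
Note that $\alpha_k\in[\frac14,1]$ for $0\le k\le n$. An arrival is at \emph{level} $k$ if $k$ variables remain after it.

Choose numbers $b_k\in[0,\beta]$ and functions $\ell_k(S)=\frac1k\sum_{i\in S}\gamma_{i,k}$ on $k$-element sets, for $1\le k<n$. Put $b_0=0$ and $\ell_0=\ell_n=0$. Define $u(\emptyset)=0$ and, for $|S|=k+1$,
\begin{equation}\label{eq:u}
u(S)=\frac1{k+1}\sum_{i\in S}\Big[u(S-i)+b_k\big(u(S-i)+\ell_k(S-i)\big)^+\Big].
\end{equation}
If $|\ell_k|\le\Gamma$ for all $k<|S|$, then induction gives
\begin{equation}\label{eq:ubound}
0\le u(S)\le\big((1+\beta)^{n}-1\big)\Gamma\le\Gamma/(8n).
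\end{equation}

\begin{lemma}[Programmable instances]\label{lem:prog}
If all $|\gamma_{i,k}|\le1$, one can construct in polynomial time an instance with $n$ variables such that
\[
V(S)=v_k+\sigma\alpha_k\big(\ell_k(S)+u(S)\big)\qquad\text{whenever }|S|=k.
\]
Moreover $\Pr[X_i\le v_k-2\sigma]=a_k$ and $\Pr[X_i=v_k]=a_kb_k$ for all $i$ and all $1\le k<n$.
\end{lemma}

The proof is in Appendix~\ref{apn:lower}. The thresholds at different levels lie in disjoint windows, so each $f_i$ can be shaped separately in each window. These instances have $\opt\le1$.

\subsection{Warm-up: memory}

\begin{theorem}\label{thm:memlow}
For every sufficiently small $\e$ there is an instance on which every strategy that earns $(1-\e)\opt$ uses $\Omega(\e^{-1/5})$ bits of memory.
\end{theorem}

\begin{proof}
Let $n=5r$ with $r$ large. Call the first $2r$ arrivals \emph{early}, the next $r$ \emph{middle}, and the last $2r$ \emph{late}. At the middle level $k=2r-1+j$, for $j\in[r]$, take $b_k=\beta$ and $\gamma_{i,k}=\one\{i=j\}-\frac1{2k}$. Then
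\[
\ell_k(S)=\tfrac1k\big(\one\{j\in S\}-\tfrac12\big).
\]
At all other levels take $b_k=0$ and $\ell_k=0$. By Lemma~\ref{lem:prog} and \eqref{eq:ubound}, $|V(S)-v_k|\le\sigma$ at every level. At level $2r-1+j$, the difference $V(S)-v_k$ is positive exactly when $j\in S$, and its absolute value is at least $\sigma/(8n)$. So the right response to the value $v_k$ depends on whether variable $j$ remains.

We show that every strategy with at most $r/20$ bits has regret $\Omega(n^{-5})$. This proves the theorem.

At each level $k\ge1$, draw a value $\xi_k$ from the law of the arriving variable conditioned on being at most $v_k-2\sigma$. We may generate the true value so that it equals $\xi_k$ with probability $a_k$ and equals $v_k$ with probability $a_kb_k$. These choices are independent across levels, and independent of the order and of the $\xi$'s.

Run the state transitions of the strategy on the values $\xi_k$, ignoring any acceptance. At each middle level, record the answer it would give to the value $v_k$. Condition on the random string, on the ordered list of middle variables, and on their values $\xi_k$. The recorded answers are then determined by the state after the early arrivals, so there are at most $2^{r/20}$ possible answer vectors.

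By Markov's inequality, with probability at least $3/5$ there are $r'\ge r/2$ indices $j\in[r]$ that are not middle. For each of them, the right answer is determined by whether $j$ is late. The late set is a uniform half of $4r$ indices. It is thus a sequence of fair bits conditioned on an event of probability at least $1/(4r+1)$. By Hoeffding's inequality and a union bound, the probability that some possible vector has at most $r'/4$ errors on these indices is at most
\[
(4r+1)\,2^{r/20}e^{-r/16}=o(1).
\]
So with probability at least $1/2$, at least $r/8$ recorded answers are wrong.

Fix an order, values $\xi_k$ and a random string for which this happens. The true values agree with the $\xi$'s through any given positive level with probability at least $\alpha_n=1/4$. If the strategy accepts an early or middle $\xi_k$, its expected regret is therefore at least $\sigma/4$. Otherwise each wrong answer is actually given with probability at least $\frac14a_k\beta\ge\beta/8$. The expected regret is then at least $\frac r8\cdot\frac\beta8\cdot\frac\sigma{8n}=\Omega(n^{-5})$.
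\end{proof}

\subsection{Threshold circuits}

We allow every gate to compute an arbitrary symmetric Boolean function. This includes majority, AND, OR and NOT. The \emph{size} of a circuit is its number of wires plus its number of inputs.

\begin{theorem}\label{thm:barrier}
For every $d$ there is a constant $c$ with the following property. Given a circuit $C$ of depth $d$ and size $s\ge2$, one can compute $\Pr_x[C(x)=1]$ within $0.1$ in deterministic polynomial time from $(1-s^{-c})$-approximations to the online optimal of two instances. The instances are constructed in deterministic polynomial time.
\end{theorem}

\begin{corollary}\label{cor:barrier}
If there is a deterministic FPTAS, then for every fixed depth the acceptance probability can be estimated within $0.1$ in deterministic time $\poly(s)$. If for every $\gamma>0$ there is a deterministic scheme running in time $2^{\e^{-\gamma}}$ times a polynomial in the input length, then it can be estimated in deterministic time $O(2^{s^{\gamma}})$ for every $\gamma>0$.
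\end{corollary}

We first turn the circuit into a program acting on one real register $y$, with input $x$. There are two kinds of instructions:
\[
\textsc{Add}(P):\ y\leftarrow y+P(x)\ \text{ for an affine function }P,\qquad\qquad\textsc{Bend}(b):\ y\leftarrow y+b\,y^+ .
\]

\begin{lemma}\label{lem:register}
For every $d$ there is a constant $c_d$ with the following property. Let $z$ be a gate of depth at most $d$ in a circuit of size $s\ge2$, let $R\ge s$, and let $|\alpha|\le R$. One can construct in polynomial time a program such that:
\begin{enumerate}
\item[(a)] it has at most $s^{c_d}$ instructions, its coefficients have absolute value at most $R^{c_d}$, and every $\textsc{Bend}$ has $0\le b\le1/R$;
\item[(b)] for every Boolean $x$ and every initial $y\in[-R,R]$, it ends within $1/R$ of $y+\alpha z(x)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{apn:lower}. It matters that the bound on the length does not depend on $R$.

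Recursion \eqref{eq:u} resembles such a program, except that every step removes a variable and so may change the input. We handle this by running the program only on inputs of one Hamming weight. Removing an input variable then leads to a state on which $u$ vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $T=s^{c_d}$, $p=100s^2$ and $n=8pT$. Apply Lemma~\ref{lem:register} to the output gate with $\alpha=1$ and $R=1/\beta$. Pad the program so that it has exactly $T$ \textsc{Bend} instructions, with parameters $b^{(1)},\dots,b^{(T)}$.

Let $P_e$ be the sum of the \textsc{Add} instructions before the $e$-th \textsc{Bend}, and let $P_{T+1}$ be the sum of all of them. Define
\[
Y_1=0,\qquad Y_{e+1}=Y_e+b^{(e)}(Y_e+P_e)^+ .
\]
Started from $0$, the register holds $Y_e+P_e$ just before the $e$-th \textsc{Bend}. Hence $Y_{T+1}+P_{T+1}$ is within $0.01$ of $C(x)$. Let $H=s^{O_d(1)}$ bound all $|P_e(x)|$.

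\smallskip\noindent\emph{Running the program.}
For a set $S$ let $x(S)\in\{0,1\}^{2p}$ be its indicator vector on $[2p]$, and let $\nu(S)=|S\cap[2p]|$. The circuit reads the first at most $s$ coordinates of $x(S)$. For $1\le e\le T+1$ put
\[
k_e=\frac n2-T-1+e,\qquad\pi_e=\prod_{e'<e}\Big(1-\frac p{k_{e'}+1}\Big).
\]
Since $k_e\ge n/4$, we have $\pi_e\in[\frac12,1]$. For $e\le T$ set
\[
b_{k_e}=b^{(e)},\qquad\ell_{k_e}(S)=\pi_eP_e(x(S))+H(\nu(S)-p).
\]
At every other level except $n/2$, set $b_k=0$ and $\ell_k=0$. We claim that for $|S|=k_e$ and $e\le T+1$,
\begin{equation}\label{eq:slice}
u(S)=0\ \text{ if }\nu(S)<p,\qquad\qquad u(S)=\pi_eY_e(x(S))\ \text{ if }\nu(S)=p.
\end{equation}
This holds for $e=1$. Assume it for some $e\le T$, and let $|S|=k_e+1$. Whenever $\nu(S-i)<p$, we have $u(S-i)=0$ and $\ell_{k_e}(S-i)\le0$, so the term of $i$ in \eqref{eq:u} is zero. This settles the case $\nu(S)<p$. If $\nu(S)=p$, it disposes of the $p$ terms with $i\in[2p]$. Each of the other $k_e+1-p$ terms equals $\pi_eY_{e+1}(x(S))$, which proves the claim.

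\smallskip\noindent\emph{Reading the output.}
At level $k_{T+1}=n/2$, set
\[
\ell(S)=\ell_{n/2}(S)=\pi_{T+1}P_{T+1}(x(S))+H(p+2)(p-\nu(S)).
\]
By \eqref{eq:ubound}, $u\le H(p+1)$ at this level. So $(u+\ell)^+=0$ when $\nu>p$. By \eqref{eq:slice}, $(u+\ell)^+=\ell$ when $\nu<p$, and $(u+\ell)^+$ is within $0.01\pi_{T+1}$ of $\pi_{T+1}C(x)$ when $\nu=p$. For a uniform set $S$ of size $n/2$, therefore,
\begin{equation}\label{eq:read}
\E(u+\ell)^+=\E[\ell\,\one\{\nu<p\}]+\pi_{T+1}\Pr[\nu=p]\,\big(\E[C(x)\mid\nu=p]\pm0.01\big).
\end{equation}
The variable $\nu$ is hypergeometric with mode $p$, so $\Pr[\nu=p]\ge1/(2p+1)$. Given $\nu$, each coordinate of $x$ has mean $\nu/(2p)$. Thus $\Pr[\nu=p]$ and the first term on the right can be computed exactly in polynomial time.

On $k$-element sets, an affine function $c_0+\sum_{i\in S}c_i$ equals $\frac1k\sum_{i\in S}(kc_i+c_0)$. Hence, after dividing all $\ell_k$ by a suitable $\Gamma=s^{O_d(1)}$, Lemma~\ref{lem:prog} applies. This division also divides $u$ by $\Gamma$.

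Build two instances, one with $b_{n/2}=\beta$ and one with $b_{n/2}=0$. Above level $n/2$, recursion \eqref{eq:u} only takes averages. So their optimal values differ by exactly
\[
\frac{\sigma\beta}{4\Gamma}\,\E(u+\ell)^+ .
\]
By \eqref{eq:read}, approximations with $\e=s^{-c}$ determine $\E[C(x)\mid\nu=p]$ within $0.05$, for a suitable $c=c(d)$.

Finally, condition on $\nu=p$. Given the first $j$ coordinates of $x$, the next equals $1$ with probability within $j/(2(2p-j))$ of $1/2$. So the first $s$ coordinates are within total variation distance $s^2/(2p)\le0.01$ of uniform.
\end{proof}

\begin{remark}
Corollary~\ref{cor:barrier} also holds for deterministic strategies that do not output a value. Given an instance with $\opt\le1$, add a variable with constant value $z\in[0,1]$. It arrives first with probability $1/(n+1)$, and a wrong decision then has regret $|z-\opt|$. So a deterministic $(1-\e)$-optimal strategy decides correctly whenever $|z-\opt|>2(n+1)\e$. Binary search on $z$ finds $\opt$ within $O(n\e)$.
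\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AAIKS26} A. AmaniHamedani, A. Aouad, S. I\c{s}{\i}k, T. Kesselheim, A. Saberi. Bayesian optimal stopping: invincible prophets and achievable philosophers. arXiv:2611.26829.
\bibitem{BC92} M. Ben-Or, R. Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.} 21, 1992.
\bibitem{CHLT24} Z. Chen, Z. Huang, D. Li, Z. G. Tang. Prophet secretary and matching: the significance of the largest item. arXiv:2411.01191.
\bibitem{CDFSZ21} J. Correa, P. D\"utting, F. Fischer, K. Schewior, B. Ziliotto. Unknown i.i.d. prophets: better bounds, streaming algorithms, and a new impossibility. arXiv:2007.06110.
\bibitem{CSZ21} J. Correa, R. Saona, B. Ziliotto. Prophet secretary through blind strategies. \emph{Math. Program.} 190, 2021.
\bibitem{DGRTT23} P. D\"utting, E. Gergatsouli, R. Rezvan, Y. Teng, A. Tsigonias-Dimitriadis. Prophet secretary against the online optimal. arXiv:2305.11144.
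\bibitem{ES81} B. Efron, C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9, 1981.
\bibitem{EHLM17} H. Esfandiari, M. Hajiaghayi, V. Liaghat, M. Monemizadeh. Prophet secretary. \emph{SIAM J. Discrete Math.} 31, 2017.
\bibitem{Kaw10} A. Kawamura. Lipschitz continuous ordinary differential equations are polynomial-space complete. \emph{Comput. Complexity} 19, 2010.
\bibitem{KS77} U. Krengel, L. Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.} 83, 1977.
\bibitem{LPPSS21} A. Liu, R. Paes Leme, M. P\'al, J. Schneider, B. Sivan. Variable decomposition for prophet inequalities and optimal ordering. arXiv:2004.10163.
\bibitem{MTZ03} Y. Minsky, A. Trachtenberg, R. Zippel. Set reconciliation with nearly optimal communication complexity. \emph{IEEE Trans. Inform. Theory} 49, 2003.
\bibitem{PPSW21} C. Papadimitriou, T. Pollner, A. Saberi, D. Wajc. Online stochastic max-weight bipartite matching: beyond prophet inequalities. EC 2021.
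\bibitem{SC84} E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann. Probab.} 12, 1984.
\bibitem{SS21} D. Segev, S. Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121.
\bibitem{Rates26} Sharp $1/n$ convergence rates in prophet inequalities. arXiv:2612.28096.
\bibitem{Sin26} N. Singhal. The sharp prophet secretary inequality. arXiv:2612.26657.
\bibitem{Tell18} R. Tell. Quantified derandomization of linear threshold circuits. arXiv:1709.07635.
\bibitem{TY26} Y. Teng, Z. Yang. Computational hardness of online stochastic matching. arXiv:2611.23157.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:prelims}}\label{apn:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
(a) The equality is a rearrangement of \eqref{eq:DP}. Let $c_i$ be the expected reward that an optimal strategy for $S$ collects from variable $i$. On $S-i$ we can run the same strategy with a simulated copy of $X_i$ at a uniformly random position. This earns $V(S)-c_i$, so $\Delta_i(S-i)\le c_i$. The $c_i$ sum to $V(S)$.

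(b) Accepting the first value that is at least $x$ shows that $V(S)\ge x\Pr[X_l\ge x\text{ for some }l\in S]$.

(c) By \eqref{eq:DP},
\[
(|S|+1)\Delta_i(S)=g_i(V(S))+\sum_{l\in S}\big[f_l(V(S-l+i))-f_l(V(S-l))\big].
\]
Each $f_l$ is nondecreasing and $1$-Lipschitz. Induction on $|S|$ therefore gives $0\le\Delta_i(S)\le\E\,g_i(V(S'))$, where $S'$ is the set of variables that follow $i$ in a random order of $S+i$. Given $\tau_i=t$, the set $S'$ contains each element of $S$ independently with probability $t$. By (b),
\[
\E\,g_i(V(S'))\le\E\Big[X_i\int_0^1e^{-t\lambda_S(X_i)}\,dt\Big]\le\E\big[X_i/\max\{1,\lambda_S(X_i)\}\big].\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:eptas}}\label{apn:eptas}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
We work in the normalized instance before truncation. The \emph{impatient} strategy accepts the first value that is at least $V(S)-\eta$, where $S$ is the set remaining after that arrival. Its regret is at most $\eta$. As long as it is running, the remaining set has $V(S)>\eta$.

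\begin{claim}
Start the impatient strategy at time $1$ on any set $S$ with $V(S)>\eta$. With probability at least $1/130$, it has stopped by time $\eta^2/32$.
\end{claim}

To prove the claim, suppose first that $G_S(0)\le4/\eta$. At time $t=\eta^2/8$, inequality \eqref{eq:exante} gives $\E V(S_t)\le\eta/2$. With probability at least $1/2$ we then have $V(S_t)\le\eta$, and the strategy has stopped.

Now suppose that $G_S(0)>4/\eta=2^{m+2}$. Since $G_S(\frac12)\le\frac12$, there are $z_0>\dots>z_{m+2}$ in $(0,\frac12)$ with $G_S(z_j)=2^j$. Put $d_j=z_j-z_{j+1}$. Some $j\le m$ satisfies
\[
d:=d_{j+1}+\eta\ge d_j/2 .
\]
Otherwise the $d_j$ would at least halve at every step, giving $d_m\le\eta$, and then $j=m$ would satisfy the inequality. For such a $j$,
\[
\lambda_S(z_{j+1})\ge\frac{G_S(z_{j+1})-G_S(z_j)}{d_j}\ge\frac{2^{j-1}}d .
\]
Let $t=2^{-j-4}d$, so that $\eta^2/16\le t\le1/16$. With probability at least
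\[
1-e^{-t\lambda_S(z_{j+1})/2}\ge1-e^{-1/64},
\]
some value of at least $z_{j+1}$ arrives during $[t/2,t]$.

Condition on the index and on the time $t'$ of the first such arrival. Every other variable is thereby conditioned to avoid an event of probability at most $1/2$, so it lies in $S_{t'}$ with probability at most $2t$. By \eqref{eq:exante},
\[
\E\big(V(S_{t'})-z_{j+2}\big)^+\le2t\cdot2^{j+2}=d/2 .
\]
With conditional probability at least $1/2$, therefore, $V(S_{t'})\le z_{j+2}+d=z_{j+1}+\eta$. In that case the strategy accepts this arrival unless it has already stopped. As $(1-e^{-1/64})/2\ge1/130$, the claim follows.

Given the past, the remaining times are again independent and uniform on the remaining interval. Applying the claim $130m$ times, the strategy is still running at time $t_0$ with probability at most $e^{-m}\le\eta$. Since $V\le1$, it collects at least $\opt-2\eta$ before that time.

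Assume that some atom is dropped, as otherwise there is nothing to prove. In the truncated instance, simulate the impatient strategy until time $t_0$, redrawing each hidden value from its conditional law. If it accepts a kept atom, accept that atom. If it accepts a dropped atom, wait until time $t_0$ and then accept the first kept atom. Kept atoms are at least as large as dropped ones, and dropped atoms have value less than $1$. So the additional loss is at most the probability that no kept atom arrives after time $t_0$. This is at most $e^{-t_0M/2}=e^{-1/\eta}\le\eta$.
\end{proof}

\section{Proofs from Section~\ref{sec:lower}}\label{apn:lower}

\begin{proof}[Proof of Lemma~\ref{lem:prog}]
Put $\gamma_{i,0}=\gamma_{i,n}=0$ and $\omega=2\sigma$. For $0\le k<n$ define
\[
\phi_{i,k}(z)=v_{k+1}+a_k\big[(z-v_k)+b_k(z-v_k)^+\big]+\sigma\alpha_{k+1}(\gamma_{i,k+1}-\gamma_{i,k}),
\]
and let $f_i(z)=\max\{z,\phi_{i,0}(z),\dots,\phi_{i,n-1}(z)\}$. We have $a_k(1+\beta)<1$. So $f_i$ is convex and piecewise linear on $[0,\infty)$, has slopes in $[0,1]$, and equals $z$ for large $z$. Its right derivative is therefore the distribution function of a nonnegative variable $X_i$ with $O(n)$ support points, and $f_i(z)=\E\max\{X_i,z\}$.

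We check that $f_i=\phi_{i,k}$ on $[v_k-\omega,v_k+\omega]\cap[0,\infty)$. The function
\[
\Phi(z)=1-\frac{n(1-z)}{n+1-z}
\]
satisfies $\Phi(v_k)=v_{k+1}$ and $\Phi'(v_k)=a_k$. Also $\Phi''(z)=2n^2/(n+1-z)^3\ge1/n$ on $[0,1]$. Thus $\phi_{i,k}$ is the tangent to $\Phi$ at $v_k$, plus a kink of size at most $\beta$, plus a constant of size at most $\omega$.

For $l\ne k$ put $\delta=|v_k-v_l|$, which is at least $1/(4n)$. Then
\[
\phi_{i,k}(v_k)-\phi_{i,l}(v_k)\ge\frac{\delta^2}{2n}-\beta\delta-2\omega\ge\frac1{64n^3}-2\omega>\omega .
\]
Also $\phi_{i,k}(v_k)-v_k\ge1/(4n)-\omega>\omega$. Both differences are $1$-Lipschitz in $z$, so they stay positive on the window. This proves that $f_i=\phi_{i,k}$ there, and the two probabilities in the lemma are read off from its slopes.

We prove the formula for $V$ by induction on $k$. It holds for $k=0$. If it holds for $k$, then by \eqref{eq:ubound} all values $V(S')$ with $|S'|=k$ lie within $\omega$ of $v_k$. For $|S|=k+1$, equation \eqref{eq:DP} and $a_k\alpha_k=\alpha_{k+1}$ then give
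\[
\frac{V(S)-v_{k+1}}{\sigma\alpha_{k+1}}=u(S)+\frac1{k+1}\sum_{i\in S}\big[\ell_k(S-i)+\gamma_{i,k+1}-\gamma_{i,k}\big].
\]
Since $\sum_{i\in S}\ell_k(S-i)=\sum_{i\in S}\gamma_{i,k}$, the right side equals $u(S)+\ell_{k+1}(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:register}]
We use induction on the depth. An input needs one \textsc{Add}. Otherwise let $z=q(Z)$, where $Z=z_1+\dots+z_r$ is the sum of the $r\le s$ inputs of the gate and $q$ takes values in $\{0,1\}$. Let $\chi\in\{\pm1\}$ be the sign of $\alpha$.

The sequence $k\mapsto\chi q(k)+k(k-1)$ has second differences $\zeta_k\in\{0,\dots,4\}$. For Boolean values, $Z(Z-1)=\sum_{l\ne l'}z_lz_{l'}$ and $-z_lz_{l'}=(z_l-z_{l'})^+-z_l$. Therefore
\[
\chi z=\chi q(0)+\chi\big(q(1)-q(0)\big)Z+\sum_{k=1}^{r-1}\zeta_k(Z-k)^++\sum_{l\ne l'}\big[(z_l-z_{l'})^+-z_l\big].
\]
So $\alpha z$ is a sum of $O(s^2)$ terms of the form $|\alpha|F$ or $|\alpha|F^+$. Each $F$ is an integer of absolute value at most $s$ plus at most $s$ summands $\pm z_l$.

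Let $c$ be a large absolute constant. For $|\mu|\le R^c$, we can add $\mu F$ to the register with one \textsc{Add} and at most $s$ recursive programs, each with parameter $R^{2c}$ in place of $R$. This handles the terms $|\alpha|F$. For a term $|\alpha|F^+$ we do three things: add $R^cF$, apply $\textsc{Bend}(|\alpha|/R^c)$, and add $-R^cF$.

As long as the accumulated error is at most $1$, the register has absolute value $O(R^4)$ between terms. Within a term its absolute value is $O(R^{c+1})\le R^{2c}$, so the recursive programs apply. At the \textsc{Bend}, the register holds $R^cF+O(R^4)$. The instruction therefore adds $|\alpha|F^++O(R^{5-c})$.

The total error is $O(s^2)(R^{5-c}+sR^{-2c})$, which is at most $1/R$ for large $c$, since $R\ge s\ge2$. Every \textsc{Bend} has $b\le1/R$. Each level of depth multiplies the length by $O(s^3)$ and raises the parameter $R$ to the power $2c$. This gives the stated bounds.
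\end{proof}

\end{document}
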